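\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\mathscr{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Obstacles create singularities]{A Short Proof that Obstacles Create\\
Singularities of Riemannian Distance Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Riemannian distance from a point in the complement of a
compact obstacle in $\R^n$. Albano, Cannarsa and Sinestrari proved that this
function has a singular point on each connected component of each level set
above its values on the obstacle. We give a short elementary proof which also
locates the singularity: every point of the component nearest to the obstacle
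is singular. The proof uses neither semiconcavity nor any regularity of the
level sets, and it applies to obstacles of class $C^1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the distance from a point of $\R^n$, $n\geq 2$,
measured along curves that may not enter a compact obstacle. Without the
obstacle, such a distance can be smooth away from its base point. A recent
theorem of Albano, Cannarsa and Sinestrari \cite[Theorem 1]{ACS} states that
an obstacle always destroys this smoothness, on every sufficiently high level
set. Our purpose is to derive their theorem from the basic properties of
geodesics and the simple connectedness of $\R^n$.

Let us fix the setting. The obstacle $\Ob$ is the closure of a nonempty
bounded open set with boundary of class $C^1$ (class $C^2$ is required in
\cite{ACS}), and
\[
X:=\overline{\R^n\setminus\Ob}
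\]
is supposed to be arcwise connected. The metric is given by symmetric matrices
$A(x)$, $x\in\R^n$, such that
\begin{equation}\label{eq:A}
A(\cdot)\text{ is of class }C^2,\qquad A(x)\geq c_0^2\,I
\quad\text{for some constant }c_0>0 .
\end{equation}
We write $\langle v,w\rangle_x=\langle A(x)v,w\rangle$ and
$|v|_x=\langle v,v\rangle_x^{1/2}$. For $x,y\in X$, let $\dist(x,y)$ be the
infimum of the lengths $\int|\dot\gamma|_\gamma\,dt$ of the $C^1$ curves
joining $x$ to $y$ in $X$. Given a target $k_0\in\R^n\setminus\Ob$, we put
\[
d(x)=\dist(x,k_0),\qquad d_\Ob(x)=\min_{y\in\partial\Ob}\dist(x,y),
\qquad d_+=\max_{\partial\Ob}d .
\]
Let $D^*d(x)$ be the set of all limits of gradients $Dd(x_h)$, where
$x_h\notin\Ob$ are points of differentiability tending to $x$. The singular
set $\Sigma(d)$ consists of the points where $D^*d$ has more than one element.
It contains every $x\notin\Ob$ at which $d$ is not differentiable. Indeed, $d$
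is locally Lipschitz, so $D^*d(x)\neq\emptyset$; and if $D^*d(x)=\{p\}$, the
Lipschitz constant of $d-\langle p,\cdot\rangle$ on a ball centred at $x$
tends to zero with the radius.

Shortest curves around an obstacle are a classical subject, see for instance
\cite{AA,ABB,RS}. The singularities of $d$ were studied by Albano, Basco and
Cannarsa \cite{ABC2}, who found a singular point on $\partial\Ob$ when
$A\equiv I$ and $\Ob$ is convex. The general existence theorem of \cite{ACS}
is the last assertion of the following statement.

\begin{theorem}\label{t:existence}
Assume \eqref{eq:A}, let $a>d_+$, and let $K$ be a connected component of
$\{x\in X\mid d(x)=a\}$. Then $d$ fails to be differentiable at every minimum
point of $d_\Ob$ on the compact set $K$. In particular,
$K\cap\Sigma(d)\neq\emptyset$.
\end{theorem}

The only earlier proof we know of is the one in \cite{ACS}. It shows that a
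component without singular points is a $C^1$ hypersurface, moves it along
minimizers until it touches $\Ob$, and proves that it is still a $C^1$
hypersurface at that moment. This relies on the semiconcavity of $d$ up to the
boundary \cite{ABC2}, an extension theorem for semiconcave functions
\cite{ABC1}, the $C^{1,1}$ regularity of constrained minimizers, the nonsmooth
implicit function theorem, Whitney's extension theorem, and invariance of
domain.

None of these results enters our proof, which examines a single point $x\in K$
nearest to $\Ob$. We compare a shortest curve from $x$ to the target with a
shortest curve from $x$ to the obstacle. They cannot start in the same
direction. If $d$ were differentiable at $x$, a small displacement would
therefore increase $d$ and decrease $d_\Ob$. This is impossible, because $K$
separates the displaced point from the obstacle.

The observation that a curve of the second kind meets $\partial\Ob$
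orthogonally, which one of the first kind cannot do, is taken from
\cite[Section 6]{ACS}, where it serves to propagate singularities. The
separation property comes from a classical topological lemma. What we add is
the choice of the point $x$ and the argument at that point.

Our comparison lemma also applies to the second result of \cite{ACS}, whose
Euclidean case is in \cite{ABC2}.

\begin{theorem}[{\cite[Theorem 2]{ACS}}]\label{t:propagation}
Assume \eqref{eq:A} and let $x\in\Sigma(d)\setminus(\Ob\cup\{k_0\})$. Then
there is a Lipschitz arc ${\bf x}:[0,\sigma[\,\to\Sigma(d)$, with $\sigma>0$,
such that ${\bf x}(0)=x$ and ${\bf x}(t)\neq x$ for $0<t<\sigma$.
\end{theorem}

For Theorem \ref{t:propagation} we follow the method of \cite{ACS}, which does
use semiconcavity, and we claim no new approach. We include the proof because
it covers a case left out there, see Remark \ref{r:target}.

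Section 2 collects standard facts on geodesics and proves the topological
lemma. Section 3 compares the two kinds of shortest curves. Theorems
\ref{t:existence} and \ref{t:propagation} are proved in Sections 4 and 5.

\section{Preliminaries}

Around any $y\in\partial\Ob$ there are $C^1$ coordinates centred at $y$ in
which $X$ is the half-space $\{z_n\geq0\}$ and the metric is continuous and
Euclidean at the origin. As the half-space is convex, in these coordinates
\begin{equation}\label{eq:chart}
\dist(p,q)=(1+o(1))\,|p-q|\qquad\text{as }p,q\to0\text{ in }X .
\end{equation}
The analogous estimate holds at interior points, so $\dist$ induces the usual
topology on $X$. Closed balls are compact, since $\dist(x,y)\geq c_0|x-y|$.

We shall use three textbook facts, see \cite[Section 2.5]{BBI} for the first
and \cite[Chapters 3 and 9]{dC} for the others. A \emph{geodesic} is always a
solution of the geodesic equation of $A$ in $\R^n$, regardless of the
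obstacle.

\begin{enumerate}
\item[(G1)] In a length space with compact closed balls, such as $X$, any two
points are joined by a \emph{minimizer}, that is, a curve
$\gamma:[0,\ell]\to X$ with $\dist(\gamma(s),\gamma(t))=|s-t|$ for all $s,t$.
\item[(G2)] A minimizer that avoids $\Ob$ for $0\leq t<\tau$ is locally
shortest in $\R^n$ there, and hence is a unit speed geodesic on $[0,\tau]$. A
geodesic is determined by its position and velocity at any one time.
\item[(G3)] (First variation.) If $\zeta:[0,r]\to\R^n$ is a unit speed
geodesic, then the curve $s\mapsto\zeta(s)+(1-\frac sr)v+\frac sr w$ has
length
\[
r-\langle\dot\zeta(0),v\rangle_{\zeta(0)}
+\langle\dot\zeta(r),w\rangle_{\zeta(r)}+o(|v|+|w|).
\]
\end{enumerate}

The next lemma is a classical form of the unicoherence of $\R^n$, compare
\cite{CKL}. We recall its proof by maps into the circle, a method that goes
back to Borsuk and Eilenberg, see \cite{E}.

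\begin{lemma}\label{l:top}
Let $B\subset\R^n$ be nonempty, closed and connected, and let $V$ be a
connected component of $\R^n\setminus B$. Then $\partial V$ is connected.
\end{lemma}

\begin{proof}
Each component of $\R^n\setminus B$ is open and has a boundary point in $B$.
Hence the closed set $F=\R^n\setminus V$, which is the union of $B$ and the
other components, is connected. Note that $\overline V\cap F=\partial V$.

If $\partial V$ is disconnected, there is a continuous $f:\R^n\to\R$ with
$f(\partial V)=\{0,\pi\}$. The map equal to $e^{if}$ on $\overline V$ and to
$e^{-if}$ on $F$ is then well defined and continuous. Since $\R^n$ is simply
connected, it can be written as $e^{i\theta}$ with $\theta:\R^n\to\R$
continuous. By connectedness, $\theta-f$ is constant on $\overline V$ and
$\theta+f$ is constant on $F$. Thus $f$ is constant on $\partial V$, a
contradiction.
\end{proof}

\section{Minimizers to the target and to the obstacle}

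For $x\in X\setminus(\Ob\cup\{k_0\})$, we denote by $\Gamma^*[x]$ the set of
minimizers from $x$ to $k_0$, and by $\Gamma^*_\Ob[x]$ the set of minimizers
of length $d_\Ob(x)$ from $x$ to $\partial\Ob$. Both are nonempty by (G1). By
(G2), a curve in $\Gamma^*[x]$ is a geodesic up to its first contact with
$\Ob$, if any, while a curve in $\Gamma^*_\Ob[x]$ is a geodesic throughout and
meets $\Ob$ only at its endpoint.

We begin with the usual first order information.

\begin{lemma}\label{l:first}
Let $x\in X\setminus(\Ob\cup\{k_0\})$, $r=d_\Ob(x)$, $\gamma\in\Gamma^*[x]$
and $\zeta\in\Gamma^*_\Ob[x]$. Then:
\begin{enumerate}
\item[(i)] if $d$ is differentiable at $x$, then $Dd(x)=-A(x)\dot\gamma(0)$;
\item[(ii)] $d_\Ob(x+v)\leq r-\langle\dot\zeta(0),v\rangle_x+o(|v|)$ as
$v\to0$;
\item[(iii)] $\dot\zeta(r)$ is orthogonal to $\partial\Ob$ for the metric $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
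The triangle inequality gives $\langle Dd(x),v\rangle\leq|v|_x$ for all $v$.
Equality holds for the unit vector $v=-\dot\gamma(0)$, because
$d(\gamma(t))=d(x)-t$. So (i) is the equality case of the Cauchy--Schwarz
inequality.

Any $C^1$ curve in $\R^n$ from a point $z\in X$ to $\Ob$ has length at least
$d_\Ob(z)$, as one sees by stopping it at its first contact with $\Ob$. Hence
(G3) with $w=0$ gives (ii). With $v=0$ it gives
$\langle\dot\zeta(r),w\rangle_{\zeta(r)}\geq o(|w|)$ for
$\zeta(r)+w\in\partial\Ob$, which implies (iii).
\end{proof}

We can now compare the initial velocities of the two curves.

\begin{lemma}\label{l:key}
Let $a>0$, let $K$ be any subset of $\{d=a\}\setminus\Ob$, and let $x$ be a
minimum point of $d_\Ob$ on $K$. If $\gamma\in\Gamma^*[x]$ and
$\zeta\in\Gamma^*_\Ob[x]$ satisfy $\dot\gamma(0)=\dot\zeta(0)$, then
$K=\{x\}$ and $\Gamma^*[x]=\{\gamma\}$.
\end{lemma}

\begin{proof}
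Let $r=d_\Ob(x)$. By (G2), $\gamma=\zeta$ on $[0,\min\{a,r\}]$. Since
$\gamma(a)=k_0\notin\Ob$, we have $a\neq r$.

Suppose that $r<a$. Then $\gamma$ hits the obstacle orthogonally at time $r$,
and we can shorten it by cutting the corner. Indeed, in the coordinates of
\eqref{eq:chart} centred at $\gamma(r)$, Lemma \ref{l:first}(iii) gives
$\gamma(r-t)=te_n+o(t)$ as $t\to0^+$, whereas $\gamma(r+t)$ has norm $t+o(t)$
and nonnegative last coordinate. Therefore
\[
2t=\dist\big(\gamma(r-t),\gamma(r+t)\big)\leq\sqrt2\,t+o(t),
\]
which is absurd.

Thus $a<r$ and $\zeta(a)=k_0$. Take any $x'\in K$ and
$\gamma'\in\Gamma^*[x']$. The curve $\gamma'$ followed by $\zeta|_{[a,r]}$
joins $x'$ to $\partial\Ob$ and has length $r\leq d_\Ob(x')$. So it belongs to
$\Gamma^*_\Ob[x']$ and is a geodesic. It agrees with $\zeta$ on $[a,r]$, hence
on $[0,r]$. This shows that $x'=x$ and $\gamma'=\gamma$.
\end{proof}

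\section{Proof of Theorem \ref{t:existence}}

Since $a>d_+>0$, the compact set $K$ is disjoint from $\Ob\cup\{k_0\}$. Let
$x$ be a minimum point of $d_\Ob$ on $K$, choose $\gamma\in\Gamma^*[x]$ and
$\zeta\in\Gamma^*_\Ob[x]$, and suppose that $d$ is differentiable at $x$.

\medskip\noindent
{\bf Claim:} If $\langle\dot\gamma(0),v\rangle_x<0$ and $t>0$ is small, then
every path in $\R^n$ from $x+tv$ to $\Ob$ meets $K$.

\smallskip\noindent
{\it Proof of the claim.} The set $\{d\leq a\}$ is connected, each of its
points being joined to $k_0$ within it by a minimizer, and it contains
$\partial\Ob$. Each point of $\Ob$ is joined to $\partial\Ob$ by a segment in
$\Ob$. So the closed set $B=\Ob\cup\{d\leq a\}$ is connected, and its
complement is $\{d>a\}$. By Lemma \ref{l:first}(i), the points $x+tv$ with
$t>0$ small lie in this complement, hence in a single component $V$ of it. Now
$\partial V$ contains $x$, lies in $\{d=a\}$, and is connected by Lemma
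\ref{l:top}. Therefore $\partial V\subset K$. As $V\cap\Ob=\emptyset$, the
claim follows.

\medskip
A single point does not separate $\R^n$, so the claim with $v=-\dot\gamma(0)$
shows that $K\neq\{x\}$. By Lemma \ref{l:key}, the unit vectors
$\dot\gamma(0)$ and $\dot\zeta(0)$ are then distinct, and
$v:=\dot\zeta(0)-\dot\gamma(0)$ satisfies
\[
\langle\dot\gamma(0),v\rangle_x<0<\langle\dot\zeta(0),v\rangle_x .
\]
Let $t>0$ be small. By the first inequality and the claim, a shortest curve
from $x+tv$ to $\Ob$ meets $K$, whence
\[
d_\Ob(x+tv)\geq\min_K d_\Ob=d_\Ob(x).
\]
By the second inequality and Lemma \ref{l:first}(ii),
$d_\Ob(x+tv)<d_\Ob(x)$. This contradiction proves the theorem. \qed

\section{Proof of Theorem \ref{t:propagation}}

In this section only, we quote two results on semiconcave functions. Here
$D^+d$ denotes the Fr\'echet superdifferential.
\begin{enumerate}
\item[(S1)] In $\R^n\setminus(\Ob\cup\{k_0\})$ the function $d$, being a
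viscosity solution of $\langle A^{-1}Dd,Dd\rangle=1$, is locally semiconcave
with linear modulus \cite{L,A}. Consequently $D^+d=\co D^*d$ there
\cite[Theorem 3.3.6]{CS}.
\item[(S2)] If $u$ is semiconcave with linear modulus near $x$ and
$\partial D^+u(x)\not\subset D^*u(x)$, then there is a Lipschitz arc of
singular points of $u$ that starts at $x$ and never returns to $x$
\cite[Theorem 4.2]{AC}.
\end{enumerate}

Let $x\in\Sigma(d)\setminus(\Ob\cup\{k_0\})$. Every $p\in D^*d(x)$ equals
$-A(x)\dot\gamma(0)$ for some $\gamma\in\Gamma^*[x]$. To see this, let
$x_h\to x$ with $Dd(x_h)\to p$, and take $\gamma_h\in\Gamma^*[x_h]$. By the
Arzel\`a--Ascoli theorem, a subsequence converges to some
$\gamma\in\Gamma^*[x]$. On a common initial interval the $\gamma_h$ are
geodesics, and $\dot\gamma_h(0)\to-A^{-1}(x)p$ by Lemma \ref{l:first}(i).
Continuous dependence on the initial data gives $\dot\gamma(0)=-A^{-1}(x)p$.

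It follows that $\Gamma^*[x]$ has at least two elements, and that $D^*d(x)$
lies on the boundary of the open ellipsoid
\[
U=\{p\in\R^n\mid\langle A^{-1}(x)p,p\rangle<1\}.
\]
If $\zeta\in\Gamma^*_\Ob[x]$, Lemma \ref{l:key} with $K=\{x\}$ shows that the
point $-A(x)\dot\zeta(0)$ of $\partial U$ does not belong to $D^*d(x)$.

Suppose that $\partial D^+d(x)\subset D^*d(x)$. Then the connected set $U$
misses $\partial D^+d(x)$. It meets $D^+d(x)$, at the midpoint of any two
distinct elements of $D^*d(x)$. Hence $U\subset D^+d(x)\subset\overline U$,
and so $\partial U=\partial D^+d(x)\subset D^*d(x)$, which we have just
excluded. Thus (S2) applies and yields the required arc. \qed

\begin{remark}\label{r:target}
{\rm The lemma in \cite[Section 6]{ACS} asserts that $D^*d(x)$ and
$D^*d_\Ob(x)$ are disjoint for every $x\notin\Ob\cup\{k_0\}$. This can fail
when a shortest curve to the obstacle passes through the target. For example,
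if $A\equiv I$, $\Ob$ is the closed unit ball, $k_0=2e_1$ and $x=3e_1$, then
$Dd(x)=Dd_\Ob(x)=e_1$. This is the case $a<r$ of Lemma \ref{l:key}. It forces
the minimizer from $x$ to $k_0$ to be unique, so it does not occur at singular
points and the propagation theorem is unaffected.}
\end{remark}

\end{document}
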